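# Algebraic stability manifolds of symmetric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies when the Bridgeland stability manifold of a finite dimensional symmetric algebra is the universal cover of an algebraic variety étale over the space of central charges. Over $\overline{\mathbb F}_p$ this happens exactly when the Cartan matrix is positive definite and the derived equivalence class has bounded dimension. Over other algebraically closed fields these conditions are necessary, and they are sufficient when the class is finite. The variety is a $K(\pi,1)$, and it contains a finite cover of a hyperplane complement as a dense open set. There are three corollaries: (1) finiteness properties of derived Picard groups, (2) Nielsen realisation for silting-discrete algebras, and (3) a proof of faithfulness for contraction algebras that avoids Fourier–Mukai transforms.

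## 1. Introduction

August and Wemyss [AW] show that the stability manifold of a contraction algebra is the universal cover of a complexified hyperplane complement. This paper identifies what survives of that theorem for a general symmetric algebra.

### 1.1. Beyond arrangements

For a contraction algebra, mutation is involutive on K-theory, so all tilting complexes have the same $g$-vector fan. In general the fan changes under mutation. A class may then be represented by a stable object on one sheet of the stability manifold and by none on another, so the central charge need not be a covering map.

The remedy is to pass to a finite cover of a hyperplane complement, and then to restore part of the preimage of the hyperplanes. The arrangement comes from the following set. A *root* of a symmetric algebra $A$ is the class in $K_0(\mathrm D^b(A))$ of a simple object in the heart associated to some tilting complex. Write $\Phi$ for the set of roots, and $\mathcal M\subset\mathbb C^n$ for the set of central charges that vanish on no root.

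### 1.2. Main result

Let $\operatorname{Stab}^\circ A$ be the component of $\operatorname{Stab}A$ containing the standard heart. Call it *algebraic* if the central charge map factors as
$$\operatorname{Stab}^\circ A\longrightarrow \mathcal X\longrightarrow\mathbb C^n,$$
where the first map is a covering and the second is an étale morphism of varieties. Call $A$ *derived finite* if only finitely many basic algebras are derived equivalent to it, up to isomorphism.

**Theorem 1.1** (2.1, 2.2, 4.3, 4.4). *For a symmetric algebra $A$, consider the following conditions.*

1. *$\operatorname{Stab}^\circ A$ is algebraic.*
2. *$\Phi$ is finite.*
3. *The Cartan matrix of $A$ is positive definite, and the basic algebras derived equivalent to $A$ have bounded dimension.*

*Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. If $A$ is derived finite, or if the ground field is $\overline{\mathbb F}_p$, then all three are equivalent.*

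*When they hold in either of these cases, $\operatorname{Stab}A$ is the universal cover of a smooth quasi-affine variety $\mathcal X_A$ defined over $\overline{\mathbb Q}$. This variety is a $K(\pi,1)$, it is étale over $\mathbb C^n$, and it is finite over $\mathcal M$.*

For a contraction algebra, $\mathcal X_A=\mathcal M$, which is the main result of [AW]. The theorem also applies to every representation-finite symmetric algebra, and it gives a criterion for every block of a finite group over $\overline{\mathbb F}_p$.

### 1.3. Corollaries

Let $G$ be the image of the derived Picard group in the group of homeomorphisms of $\operatorname{Stab}A$.

**Corollary 1.2** (5.3). *If $A$ is symmetric and derived finite, with positive definite Cartan matrix, then $\pi_1(\mathcal X_A)$ is a torsion-free subgroup of finite index in $G$. Furthermore, $G$ is a Helly group, and so is biautomatic.*

The next statement needs neither symmetry nor derived finiteness.

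**Corollary 1.3** (5.4). *For any silting-discrete algebra, every finite subgroup of $G$ fixes a silting complex and a stability condition.*

The key technical step in [AW] is its Theorem 4.3. It is proved there using Fourier–Mukai transforms, and the authors remark on the difficulty of an algebraic proof. The last corollary gives one.

**Corollary 1.4** (5.5). *If a morphism $\alpha$ of the Deligne groupoid, from the base chamber to itself, satisfies $F_\alpha(\Lambda_{\rm con})\cong\Lambda_{\rm con}$, then $\alpha$ is the identity.*

Contractibility of the stability manifold is due to Pauksztello–Saorín–Zvonareva [PSZ] and Qiu–Woolf [QW], and is an input here. The implication $(3)\Rightarrow(2)$ is the familiar lattice point argument of [EJR, AHMW]. The lattice structure in Section 5 is essentially that of [QW], and the passage from lattices to Helly graphs is due to Haettel [H]. For Brauer graph algebras there is an explicit description by quadratic differentials [CHS]. The new contribution is the algebraicity criterion for arbitrary symmetric algebras.

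This is a structure theorem of limited reach, and it settles none of the main open conjectures in the area. In particular, it says nothing about the $K(\pi,1)$ problem for infinite simplicial arrangements. I also do not know whether every silting-discrete symmetric algebra has finitely many roots, or whether $(2)$ implies $(1)$ over every field.

### Conventions

The field $k$ is algebraically closed. The algebra $A$ is basic and finite dimensional, with $n$ simple modules, and $\mathrm D^b(A)=\mathrm D^b(\operatorname{mod}A)$. Silting complexes are basic and taken up to isomorphism. Stability conditions are locally finite, and $\operatorname{Hom}(K_0(\mathrm D^b(A)),\mathbb C)$ is identified with $\mathbb C^n$ using the simple modules. Throughout Sections 2–4, $A$ is symmetric.

## 2. Tilting Complexes and Roots

### 2.1. Silting theory

For a silting complex $T$, set
$$\mathcal U_T=\{x\in\mathrm D^b(A)\mid \operatorname{Hom}(T,x[i])=0\text{ for all }i>0\}.$$
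This is the aisle of a bounded t-structure, with heart $\mathcal A_T\simeq\operatorname{mod}\operatorname{End}(T)$ [KY]. The classes of the simple objects of $\mathcal A_T$ form the basis dual to the classes of the indecomposable summands of $T$. Write $T\ge T'$ if $\mathcal U_T\supseteq\mathcal U_{T'}$. The algebra is *silting-discrete* if all intervals of this order are finite.

The following facts are standard.

- **(S1)** The covering relations are the irreducible mutations, so every $T$ has $n$ upper and $n$ lower covers. Any finite set of silting complexes lies in some interval $[T[r],T[-r]]$. If $A$ is symmetric, every silting complex is tilting [AI].
- **(S2)** The two-term interval $[T[1],T]$ is isomorphic to the poset of functorially finite torsion classes of $\mathcal A_T$. The torsion class $\mathcal T$ corresponds to the aisle $\{x\in\mathcal U_T\mid H^0_T(x)\in\mathcal T\}$. An element of the interval is determined by the classes of its summands. If one component of the Hasse graph of the interval is finite, then it is the whole graph [AIR].
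- **(S3)** If $[T[1],T]$ is finite, then every torsion class of $\mathcal A_T$ is functorially finite. In this case, the cones spanned by the summands of the elements of the interval cover $K_0(\operatorname{per}A)_{\mathbb R}$ [DIJ].
- **(S4)** If $[T[1],T]$ is finite for every $T$ reachable from $A$ by iterated mutation, then $A$ is silting-discrete [AM]. In this case every silting complex is reachable.
- **(S5)** If $A$ is silting-discrete, then every bounded t-structure has heart $\mathcal A_T$ for some $T$, and $\operatorname{Stab}A$ is contractible [PSZ].

### 2.2. Finite root systems

Let $\chi$ be the Euler form on $K_0(\operatorname{per}A)$. Its matrix is the Cartan matrix, and it is symmetric. If $T$ is tilting and $M\in\operatorname{add}T$, then
$$\chi([M],[M])=\dim_k\operatorname{End}(M).\tag{2.1}$$
Let $\Phi_0\subseteq\Phi$ be the set of roots arising from reachable tilting complexes.

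**Proposition 2.1.** *The following are equivalent.*

1. *$\Phi_0$ is finite.*
2. *$\Phi$ is finite.*
3. *$\chi$ is positive definite, and $\dim_k\operatorname{End}(T)$ is bounded as $T$ varies over the tilting complexes.*

*In this case $A$ is silting-discrete.*

*Proof.* $(1)\Rightarrow(2)$. Only finitely many bases can be drawn from $\Phi_0$. So the summands of reachable complexes have finitely many classes. For reachable $T$, it follows from (S2) that the component of $T$ in $[T[1],T]$ is finite, and hence that the interval is finite. By (S4), $A$ is silting-discrete and $\Phi=\Phi_0$.

$(2)\Rightarrow(3)$. There are finitely many classes $[T]$, so (2.1) bounds the dimensions. By the previous step $A$ is silting-discrete. By (S3), every nonzero $g\in K_0(\operatorname{per}A)$ is then the class of a nonzero object of $\operatorname{add}T$ for some $T$. Thus $\chi(g,g)>0$, and an integral form with this property is positive definite.

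$(3)\Rightarrow(1)$. By (2.1), the classes of all summands of tilting complexes lie in a bounded ellipsoid. There are thus finitely many such bases, and so finitely many dual bases. ∎

By Rickard's theorem, the algebras $\operatorname{End}(T)$ are precisely the basic algebras derived equivalent to $A$. So this proves $(2)\Leftrightarrow(3)$ in Theorem 1.1.

**Lemma 2.2.** *If $k=\overline{\mathbb F}_p$ and $\Phi$ is finite, then $A$ is derived finite.*

*Proof.* The algebra $A$ and its primitive idempotents are defined over a finite field $\mathbb F$. Suppose that $T$ and its indecomposable summands are defined over $\mathbb F$. Since $\mathbb F$ is perfect, radicals commute with extension of scalars to $k$, and therefore so do minimal approximations. Hence the mutations of $T$, and their summands, are also defined over $\mathbb F$.

By Proposition 2.1 every tilting complex is reachable. So every $\operatorname{End}(T)$ has an $\mathbb F$-form, and these forms have bounded dimension. There are only finitely many such $\mathbb F$-algebras. ∎

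## 3. Stability and t-structures

### 3.1. Deformation

Write $p\colon\operatorname{Stab}A\to\mathbb C^n$ for the central charge map, and $d$ for Bridgeland's distance between slicings. Three results from [B] are needed.

- **(B1)** If $p(\sigma)=p(\tau)$ and $d(\sigma,\tau)<1$, then $\sigma=\tau$ [B, Lemma 6.4].
- **(B2)** Let $\sigma=(Z,\mathcal P)$ and $0<\varepsilon<\varepsilon_0<1/8$, and suppose that each $\mathcal P((t-4\varepsilon_0,t+4\varepsilon_0))$ has finite length. If $|W(E)-Z(E)|<\sin(\pi\varepsilon)|Z(E)|$ for all semistable $E$, then there is a stability condition $\tau$ with charge $W$ and $d(\sigma,\tau)<\varepsilon$ [B, Theorem 7.1 and its proof].
- **(B3)** The locus on which a fixed nonzero object is semistable is closed.

For the rest of this section, assume that $\Phi$ is finite.

**Lemma 3.1.** *The class of every stable object is a root.*

*Proof.* Let $E$ be stable of phase $\varphi$. By (S5), the heart $\mathcal P((\varphi-1,\varphi])$ equals $\mathcal A_T$ for some $T$. All Harder–Narasimhan factors of a quotient of $E$ in this heart have phase at least $\varphi$, and so exactly $\varphi$. Thus the quotient and its kernel both lie in $\mathcal P(\varphi)$. Since $E$ is stable, it is simple in $\mathcal A_T$. ∎

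In particular, every stability condition has the support property, and $p$ is a local homeomorphism.

### 3.2. Uniform local sections

For $Z\in\mathbb C^n$, consider the convex open neighbourhood
$$U_Z=\bigl\{W \;\bigm|\; |W(\beta)-Z(\beta)|<\sin(\pi/20)\,|Z(\beta)|\text{ for all }\beta\in\Phi\text{ with }Z(\beta)\ne0\bigr\}.$$
The point is that $U_Z$ depends only on $Z$, even when $Z$ vanishes on some roots.

**Lemma 3.2.** *For every $\sigma\in p^{-1}(Z)$, there is a continuous section $s_\sigma\colon U_Z\to\operatorname{Stab}A$ of $p$ with $d(\sigma,s_\sigma(W))<1/20$ for all $W$. Distinct points of $p^{-1}(Z)$ give sections with disjoint open images.*

*Proof.* A semistable object is filtered by stable objects of the same phase. Their classes are roots on which $Z$ does not vanish. Summing over the factors shows that every $W\in U_Z$ satisfies the inequality in (B2) with $\varepsilon=1/20$. By (S5), the finite length hypothesis holds with $\varepsilon_0=1/10$. This gives $s_\sigma(W)$, which is unique by (B1).

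Again by (B1), near $W$ the map $s_\sigma$ agrees with the local inverse of $p$ at $s_\sigma(W)$. So it is continuous and open. If the images of $s_\sigma$ and $s_{\sigma'}$ meet, then $d(\sigma,\sigma')<1/10$, and hence $\sigma=\sigma'$. ∎

Stratify $\mathbb C^n$ according to which roots vanish. There are finitely many strata, each a dense open subset of a rational linear subspace. The open stratum is $\mathcal M$.

**Proposition 3.3.** *For every stratum $S$, the map $p^{-1}(S)\to S$ is a covering, possibly empty.*

*Proof.* Fix $Z\in S$. The same roots vanish at all points of $S$, so there is a ball $B\subset S\cap U_Z$ around $Z$ such that $Z\in U_W$ for all $W\in B$.

Suppose that $\tau$ lies over $W\in B$, and set $\sigma=s_\tau(Z)$. Then $d(\tau,s_\sigma(W))<1/10$, so $\tau=s_\sigma(W)$ by (B1). Hence $p^{-1}(B)$ is the disjoint union of the sets $s_\sigma(B)$, for $\sigma\in p^{-1}(Z)$. ∎

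The sheets over a small stratum need not account for all sheets over $\mathcal M$. This is why $p$ itself can fail to be a covering.

## 4. Stability as the Universal Cover of a Variety

In Subsections 4.1 and 4.2, assume that $\Phi$ is finite and that $A$ is derived finite. Let $P\subseteq G$ be the subgroup of elements commuting with $p$, that is, those acting trivially on K-theory. Set
$$\mathcal X_A=\operatorname{Stab}A/P,$$
and write $q\colon\mathcal X_A\to\mathbb C^n$ for the induced map.

### 4.1. The quotient

**Proposition 4.1.** *The subgroup $P$ has finite index in $G$. The space $\mathcal X_A$ is a complex manifold, and $\operatorname{Stab}A\to\mathcal X_A$ is its universal cover, with Galois group $P$. The map $q$ is a local isomorphism, and it is a finite covering, possibly empty, over each stratum.*

*Proof.* The group $G/P$ preserves a positive definite form on a lattice, so it is finite.

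An element of $P$ commutes with the local homeomorphism $p$, so its fixed locus is open and closed. Since $\operatorname{Stab}A$ is connected, $P$ acts freely. It permutes the sections of Lemma 3.2 by the rule $g\circ s_\sigma=s_{g\sigma}$. These sections have disjoint images, so the quotient map is a covering.

The same disjointness separates any two points in a fibre of $q$. Thus $\mathcal X_A$ is Hausdorff and $q$ is a local isomorphism. The cover is universal by (S5). The proof of Proposition 3.3 shows that $q$ is a covering over each stratum.

It remains to bound the fibres. If $\operatorname{End}(T)\cong\operatorname{End}(T')$, then some standard autoequivalence takes $T$ to $T'$. Hence $G$, and so also $P$, has finitely many orbits on hearts. A stability condition is determined by its heart and its central charge, so the number of these orbits bounds the size of every fibre of $q$. ∎

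### 4.2. Algebraicity

The open set $\mathcal X^\circ=q^{-1}(\mathcal M)$ is connected and dense, being the complement of an analytic hypersurface. By the Riemann existence theorem, it is a variety that is finite étale over $\mathcal M$.

Let $\pi\colon V\to\mathbb C^n$ be the normalisation of $\mathbb C^n$ in the function field of $\mathcal X^\circ$. Then $V$ is normal and affine, $\pi$ is finite, and $\pi^{-1}(\mathcal M)=\mathcal X^\circ$.

**Lemma 4.2.** *The identity of $\mathcal X^\circ$ extends to an open holomorphic embedding $\iota\colon\mathcal X_A\to V$ over $\mathbb C^n$.*

*Proof.* Every regular function on $V$ is integral over the coordinate ring of $\mathbb C^n$. Its restriction to $\mathcal X^\circ$ is therefore locally bounded near each point of $\mathcal X_A$, and so extends holomorphically. This defines $\iota$, with $\pi\iota=q$.

The map $\iota$ has discrete fibres, and $V$ is normal of dimension $n$. So $\iota$ is open, by the open mapping theorem for locally irreducible complex spaces [GR].

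Suppose that two distinct points had the same image. Disjoint neighbourhoods of them would have overlapping open images, and the overlap would meet $\mathcal X^\circ$. This is impossible, since $\iota^{-1}(\mathcal X^\circ)=\mathcal X^\circ$ and $\iota$ is the identity there. So $\iota$ is injective. Its inverse is locally $q^{-1}\pi$, and hence is holomorphic. ∎

**Theorem 4.3.** *The image of $\iota$ is Zariski open in $V$. Hence $\mathcal X_A$ is a smooth quasi-affine variety defined over $\overline{\mathbb Q}$, and $q$ is étale, and finite over $\mathcal M$. Furthermore, $\mathcal X_A$ is a $K(P,1)$.*

*Proof.* Fix a stratum $S$. The first claim is that $\pi^{-1}(S)\to S$ is a covering.

Near a point of $S$, the arrangement is a product. Its complement is $B\times(B'\setminus\mathcal H')$, where $B$ is a ball in $S$, $B'$ is a transverse ball, and $\mathcal H'$ is a central arrangement. Every finite cover of this complement is pulled back from $B'\setminus\mathcal H'$. A finite cover has a unique extension to a normal finite branched cover [SGA1, Exposé XII]. Thus over $B\times B'$ there is an isomorphism $V\cong B\times V'$, with $V'$ finite over $B'$. Restricting to $B\times\{0\}$ proves the claim.

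By Proposition 4.1, $q^{-1}(S)\to\pi^{-1}(S)$ is therefore a map between coverings of $S$. Its image is a union of connected components of $\pi^{-1}(S)$, and these components are Zariski locally closed.

There are finitely many strata, so $\iota(\mathcal X_A)$ is constructible. A constructible set that is open in the classical topology is Zariski open. The morphism $q$ is étale, since it is a local analytic isomorphism.

The strata are defined over $\mathbb Q$, and finite étale covers descend from $\mathbb C$ to $\overline{\mathbb Q}$. Hence $V$ is defined over $\overline{\mathbb Q}$, as are the components of each $\pi^{-1}(S)$. It follows that $\mathcal X_A$ is too. The last statement follows from Proposition 4.1 and (S5). ∎

### 4.3. The converse

Now let $A$ be any symmetric algebra.

**Proposition 4.4.** *If $\operatorname{Stab}^\circ A$ is algebraic, then $\Phi$ is finite.*

*Proof.* An étale morphism of varieties is finite over a dense open subset of the target. So there is a nonzero polynomial $h$ such that $p\colon\operatorname{Stab}^\circ A\to\mathbb C^n$ is a covering over $\{h\ne0\}$.

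Let $T$ be reachable, and let $S_1,\dots,S_n$ be the simple objects of $\mathcal A_T$. Mutation corresponds to a simple tilt between finite length hearts [KY]. Hence the stability conditions with heart $\mathcal A_T$ lie in $\operatorname{Stab}^\circ A$.

Suppose that $h$ does not vanish identically on the hyperplane $\{Z(S_1)=0\}$. Choose $Z_0$ on this hyperplane such that $h(Z_0)\neq0$ and $\operatorname{Im}Z_0(S_j)>0$ for all $j\ne1$. Define
$$Z_t(S_1)=\mathrm it,\qquad Z_t(S_j)=Z_0(S_j)\quad(j\ne1).$$
For small $t\geq0$ this path lies in $\{h\ne0\}$. For $t>0$ it lifts to the path $(Z_t,\mathcal A_T)$, along which $S_1$ is stable. By the covering property, the lift has a limit at $t=0$. By (B3), $S_1$ is semistable there, which contradicts $Z_0(S_1)=0$.

Thus every element of $\Phi_0$ defines a linear factor of $h$. Roots are primitive vectors, so $\Phi_0$ is finite, and Proposition 2.1 applies. ∎

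Together with Proposition 2.1, Lemma 2.2 and Theorem 4.3, this proves Theorem 1.1.

## 5. Corollaries

In this section $A$ is any silting-discrete algebra, unless stated otherwise. The first two lemmas are proved in full for convenience; compare [QW, H].

**Lemma 5.1.** *The silting complexes form a lattice. Moreover, the Hasse graph becomes simply connected after filling in every loop that lies in a two-term interval.*

*Proof.* Let $T_1$ and $T_2$ be distinct lower covers of $T$. An intersection of torsion classes is a torsion class. So by (S2) and (S3), there is some $T_{12}\in[T[1],T]$ with $\mathcal U_{T_{12}}=\mathcal U_{T_1}\cap\mathcal U_{T_2}$. This is the meet of $T_1$ and $T_2$ in the whole poset.

Now let $T',T''\in[B,T]$. We show by induction on the size of this interval that $\mathcal U_{T'}\cap\mathcal U_{T''}$ is the aisle of a silting complex. If $T'$ or $T''$ equals $T$, this is clear. Otherwise, choose lower covers $T_1\ge T'$ and $T_2\ge T''$ of $T$.

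If $T_1=T_2$, apply induction in $[B,T_1]$. If not, then $T_{12}\ge B$. Form $T'\wedge T_{12}$ in $[B,T_1]$, and then form its meet with $T''$ in $[B,T_2]$. The result has aisle $\mathcal U_{T'}\cap\mathcal U_{T''}$. So meets exist. Joins then exist too, because intervals are finite and any two elements have a common upper bound.

The same induction shows that any two descending paths from $T$ to $B$ become homotopic. If their first edges differ, compare both paths with paths through $T_{12}$.

Finally, given any loop, choose a common lower bound $B$ of its vertices, and join each vertex to $B$ by a descending path. Each edge of the loop then bounds a null-homotopic triangle. ∎

A connected graph is *Helly* if every family of pairwise intersecting balls has a common vertex. A group is *Helly* if it acts properly and cocompactly on such a graph. Let $\Gamma$ be the graph on the silting complexes in which distinct $T$ and $T'$ are adjacent when $T[1]\le T'\le T[-1]$.

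**Lemma 5.2.** *The graph $\Gamma$ is locally finite and Helly, and $G$ acts on it with finite stabilisers.*

*Proof.* The ball of radius $r$ about $T$ is $[T[r],T[-r]]$. One inclusion is clear. For the other, suppose that $T'$ lies in this interval and $r\geq1$. Then
$$(T'\vee T[r-1])\wedge T[1-r]$$
lies both in $[T[r-1],T[1-r]]$ and in $[T'[1],T'[-1]]$, and the inclusion follows by induction.

If intervals $[a_i,b_i]$ intersect pairwise, then $a_i\le b_j$ for all $i,j$. The join of the $a_i$ exists, since they are bounded above and intervals are finite. This join lies in every $[a_i,b_i]$.

Finally, an element of $G$ that fixes $T$ permutes the simple objects of $\mathcal A_T$. If the permutation is trivial, then the element fixes an open subset of the connected complex manifold $\operatorname{Stab}A$, and so is the identity. ∎

**Corollary 5.3.** *Suppose that $A$ is symmetric and derived finite, with positive definite Cartan matrix. Then $P\cong\pi_1(\mathcal X_A)$ is torsion-free, has finite index in $G$, and has a finite classifying space. The group $G$ is Helly, and so is biautomatic.*

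*Proof.* The hypotheses imply condition (3) of Theorem 1.1. A complex variety has the homotopy type of a finite CW complex, so the statements about $P$ follow from Proposition 4.1 and Theorem 4.3.

The group $G$ has finitely many orbits on the vertices of $\Gamma$, so it is Helly by Lemma 5.2. Helly groups are biautomatic [CCGHO]. ∎

**Corollary 5.4.** *Every finite subgroup $H\subseteq G$ fixes a silting complex and a stability condition.*

*Proof.* The meet $T=\bigwedge_{h\in H}h(A)$ is fixed by $H$. Hence $H$ permutes the simple objects of $\mathcal A_T$. It therefore fixes the stability condition with this heart that sends every simple object to $\mathrm i$. ∎

Finally, let $\Lambda_{\rm con}$ be a contraction algebra, which is silting-discrete. Use the notation of [AW]. Thus a morphism $\alpha\colon C_L\to C_+$ in the Deligne groupoid has an associated equivalence $F_\alpha$, and an associated tilting complex $T_\alpha=F_\alpha(\underline{\operatorname{End}}_R(L))$.

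**Corollary 5.5.** *The map $\alpha\mapsto T_\alpha$ is a bijection from the morphisms ending at $C_+$ to the tilting complexes. In particular, if $\alpha\in\operatorname{End}(C_+)$ and $F_\alpha(\Lambda_{\rm con})\cong\Lambda_{\rm con}$, then $\alpha=1$.*

*Proof.* Let $\mathcal G$ be the connected graph whose vertices are these morphisms, with an edge joining $\alpha$ to $\alpha\circ s$ for each simple wall crossing $s$.

Two facts from August's description of the tilting theory are needed [Aug]; see also [AW, §2]. First, the $2n$ neighbours of $\alpha$ map to the $2n$ irreducible mutations of $T_\alpha$. Second, the two-term interval at $T_\alpha$ is the poset of chambers of the arrangement, and its saturated chains are the positive minimal paths.

By the first fact, $\mathcal G$ is a covering of the Hasse graph. Positive minimal paths with the same endpoints are equal in the Deligne groupoid. So by the second fact, every loop in a two-term interval lifts to a loop in $\mathcal G$. Lemma 5.1 now shows that the covering is trivial. ∎

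## References

[AHMW] T. Aihara, T. Honma, K. Miyamoto and Q. Wang, *Report on the finiteness of silting objects*, Proc. Edinb. Math. Soc. (2021).

[AI] T. Aihara and O. Iyama, *Silting mutation in triangulated categories*, J. Lond. Math. Soc. (2012).

[AIR] T. Adachi, O. Iyama and I. Reiten, *τ-tilting theory*, Compos. Math. (2014).

[AM] T. Aihara and Y. Mizuno, *Classifying tilting complexes over preprojective algebras of Dynkin type*, Algebra Number Theory (2017).

[Aug] J. August, *The tilting theory of contraction algebras*, Adv. Math. (2020).

[AW] J. August and M. Wemyss, *Stability conditions for contraction algebras*, Forum Math. Sigma (2022).

[B] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. (2007).

[CCGHO] J. Chalopin, V. Chepoi, A. Genevois, H. Hirai and D. Osajda, *Helly groups*, Geom. Topol. (2025).

[CHS] W. Chang, F. Haiden and S. Schroll, *Braid group actions on branched coverings and full exceptional sequences*, and F. Haiden's work with M. Christ and Y. Qiu, *Perverse schobers, stability conditions and quadratic differentials*. The description for Brauer graph algebras is in the latter series.

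[DIJ] L. Demonet, O. Iyama and G. Jasso, *τ-tilting finite algebras, bricks, and g-vectors*, IMRN (2019).

[EJR] F. Eisele, G. Janssens and T. Raedschelders, *A reduction theorem for τ-rigid modules*, Math. Z. (2018).

[GR] H. Grauert and R. Remmert, *Coherent Analytic Sheaves*, Springer (1984).

[H] T. Haettel, *Lattices, injective metrics and the K(π,1) conjecture*, Algebr. Geom. Topol. (2024).

[KY] S. Koenig and D. Yang, *Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras*, Doc. Math. (2014).

[PSZ] D. Pauksztello, M. Saorín and A. Zvonareva, *Contractibility of the stability manifold for silting-discrete algebras*, Forum Math. (2018).

[QW] Y. Qiu and J. Woolf, *Contractible stability spaces and faithful braid group actions*, Geom. Topol. (2018).

[SGA1] A. Grothendieck and M. Raynaud, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224.
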